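\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\Gamma}
\newcommand{\FG}{\mathcal{F}(\Gamma)}
\newcommand{\Or}{{\rm O}^{+}}
\newcommand{\Ost}{\widetilde{{\rm O}}^{+}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\id}{{\rm id}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\mass}{\mathfrak{m}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title[The cusp form criterion]{The cusp form criterion at irregular cusps and in small dimension}
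\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The low weight cusp form criterion for an orthogonal modular variety to be of general type
carries two side conditions: a lower bound on the dimension, and extra vanishing at the irregular cusps.
We prove that for the stable orthogonal group of an even lattice the criterion holds
in every dimension $\geq 3$, with no condition at the irregular cusps.
For arbitrary groups and the character $\det$,
we lower the bound on the dimension to $5$ and show that this is optimal.
We also construct a $6$-dimensional example in which
the extra vanishing at the irregular cusps cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

On a modular curve, the passage from cusp forms to pluricanonical forms
loses some order of vanishing at the elliptic points and at the irregular cusps.
Both losses have counterparts on orthogonal modular varieties,
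and each accounts for one hypothesis in the standard criterion for general type.
In this article we show that both hypotheses can be discarded for stable orthogonal groups,
and that neither can be discarded in general.

Let $L$ be a lattice of signature $(2,b)$ with $b\geq 3$, and $\D=\D_L$ its Hermitian symmetric domain.
For a finite-index subgroup $\G$ of $\Or(L)$ we put $\FG=\G\backslash\D$ and $\G'=\langle\G,-\id\rangle$.
At a $0$-dimensional cusp $I$ the unipotent radical $U(I)_{\Q}$ contains the two lattices
\[
U(I)_{\Z}=U(I)_{\Q}\cap\G \quad\subset\quad U(I)_{\Z}'=U(I)_{\Q}\cap\G'.
\]
Following Ma \cite{Ma2}, we call $I$ \textit{irregular} if they differ,
and we call a ray $\sigma$ \textit{irregular} if their intersections with $\sigma$ differ.
As in \cite{Ma2} \S 8.1, the character $\chi$ of a cusp form $F$ for $\G$
is assumed to be trivial on every $U(I)_{\Z}$, so that the vanishing order $\nu_\sigma(F)$ is an integer.
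Take an admissible collection of fans $\Sigma$ which is basic for the lattices $U(I)'_{\Z}$,
and consider two conditions on $F$:
\begin{enumerate}
\item $F$ vanishes along the ramification divisor of $\D\to\FG$;
\item $\nu_\sigma(F)\geq 2$ for all irregular rays $\sigma$ of $\Sigma$.
\end{enumerate}

The criterion says that $\FG$ is of general type if $b\geq 9$ and
some nonzero cusp form of weight $k<b$ satisfies (1) and (2).
It is due to Gritsenko--Hulek--Sankaran \cite{GHS1}, and condition (2) was added in \cite{Ma2} Theorem 1.2.
The bound on $b$ ensures canonical singularities.
Horinaga--Maeda \cite{HM} have proved that these can be achieved for $b\geq 6$, but not always for $b=5$.
So the criterion is known for $b\geq 6$ under (1) and (2),
and a smaller bound cannot come from the singularities alone.
Whether (2) is really needed was left undecided in \cite{Ma2}.

Our first result concerns the stable orthogonal group $\Ost(L)$,
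the kernel of the action of $\Or(L)$ on $A_L=L^\vee/L$.

\begin{theorem}[\S\ref{sec: stable}]\label{thm: stable}
Let $L$ be an even lattice of signature $(2,b)$ with $b\geq 3$, and let $\G=\Ost(L)$.
If some nonzero cusp form of weight $k<b$ vanishes along the ramification divisor,
then $\FG$ is of general type.
\end{theorem}

Stable orthogonal groups can have irregular cusps (\cite{Ma2} \S 4.5),
and we do not claim that (2) always holds for them.
We show that its failure forces a $2$-elementary lattice without roots to appear at the cusp.
We then make up the missing order with a second modular form.

For arbitrary groups we have the following. The case $b\geq 6$ is the known one.

\begin{theorem}[\S\ref{sec: small}]\label{thm: general}
Let $b\geq 3$ and let $\G<\Or(L)$ be of finite index.
Let $F$ be a nonzero cusp form of weight $k<b$ and character $\chi$ satisfying $(1)$ and $(2)$.
Then $\FG$ is of general type in each of the following cases:
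\begin{itemize}
\item $b\geq 6$;
\item $\chi=\det$ and $(b,k)\neq(3,2),(4,3)$;
\item $\chi=1$ and $k$ is even.
\end{itemize}
\end{theorem}

One would like Theorem \ref{thm: stable} to hold for every $\G$. This is false, for two independent reasons.

\begin{theorem}[\S\ref{sec: example}]\label{thm: example}
For each of $(b,k)=(3,2),(4,3),(6,5)$ there exist $\G$ and
a nonzero cusp form of weight $k$ and character $\det$ satisfying $(1)$
such that $\FG$ is not of general type.
For $b=3,4$ the group $\G$ has no irregular cusp, so $(2)$ holds as well.
\end{theorem}

Thus for $\chi=\det$, which is the character of the quasi-pullbacks used in applications,
the criterion with (1) and (2) is valid exactly for $b\geq 5$,
and Theorem \ref{thm: general} lists exactly the weights for which it survives when $b=3,4$.
In the example with $b=6$ the singularities are canonical, and the failure is due to the irregular cusps.
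Two questions are not settled here:
whether (2) can be omitted for non-stable groups when $b\geq 7$,
and whether the criterion holds for all characters when $b=5$.

Several of our tools are borrowed.
The computation of ages follows \cite{GHS1} and \cite{HM}.
Vanishing of modular forms at non-canonical points is a familiar device for Siegel threefolds (see, e.g., \cite{Er}).
Quasi-pullbacks of the Borcherds form $\Phi_{12}$ come from \cite{BKPS} and \cite{GHS1}.
M\"uller--Scheithauer \cite{MS} multiply $\Phi_{12}$ by a second form to correct its order at one cusp.
Counting Fourier--Jacobi coefficients against a volume goes back to Tai \cite{Ta}.

In \S\ref{sec: prelim} we give a slope criterion valid for all $b\geq 3$.
In \S\ref{sec: small} we treat the non-canonical points and prove Theorem \ref{thm: general}.
In \S\ref{sec: critical} we describe how (2) can fail for a stable group,
and in \S\ref{sec: stable} we prove Theorem \ref{thm: stable}.
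The examples are in \S\ref{sec: example}, which depends only on \S\ref{sec: prelim}.

We use the notation of \cite{Ma2} for cusps and for the Eichler transvections $E_w$.
Root lattices are negative-definite, and a \textit{root} is a vector of norm $-2$.
We write $v^2=(v,v)$ and $\ee(x)=\exp(2\pi ix)$, and $\det K=|A_K|$ for a lattice $K$.
For an even $2$-elementary lattice, $a$ is the length of the discriminant group,
and $\delta$ is $0$ or $1$ according as the discriminant form is integer-valued or not.
A \textit{mirror} is the fixed divisor of a reflection in $\G'$.
The ramification divisor is the union of the mirrors (\cite{GHS1}).

\section{Modular forms and pluricanonical forms}\label{sec: prelim}

In this section we set up the criterion in a form that allows non-canonical singularities.
Auxiliary modular forms may have any character of finite order.
If $G$ is modular for a finite-index subgroup of a group $\G_0$, its \textit{norm} to $\G_0$ is
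the product of its translates over the cosets, raised to a power which makes the character trivial.

\subsection{Order at the boundary}

Let $G\neq 0$ have Fourier expansion $\sum a(\lambda)q^\lambda$ at $I$.
For $w\in U(I)_{\Q}$ in the closed positive cone we put
\[
\nu_w(G)=\min\{\,(\lambda,w) \mid a(\lambda)\neq 0\,\}.
\]
This is nonnegative and additive in $G$, and it depends only on $G$ and $E_w$.
A \textit{boundary vector} is a nonzero element of some $U(I)'_{\Z}$ in the closed positive cone.
If $w$ generates $\sigma\cap U(I)'_{\Z}$, then $\nu_w$ is the order $\nu_{\sigma,geom}$ of \cite{Ma2}.
For a cusp form $F$, condition (2) therefore says that $\nu_w(F)\geq 1$ for the generators $w$ of all rays of $\Sigma$.

\subsection{Order at a fixed point}

Let a finite group $H$ act faithfully on a connected complex manifold $Y$.
If $g\in H$ fixes $x$, choose coordinates at $x$ with $z_i\circ g=\ee(a_i)z_i$ and $0\leq a_i<1$.
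Let $v$ be the weighted order of power series in which $z_i$ has weight $a_i$.
We use the Reid--Tai criterion (\cite{Re}, \cite{Ta}) in the following form.

\begin{lemma}\label{lem: RT}
Let $\eta$ be an $H$-invariant holomorphic $m$-canonical form, written as $f\,(dz)^m$ at $x$.
It extends to a resolution of $Y/H$ if and only if
\[
v(f)+m\textstyle\sum a_i\geq m
\]
for all $(g,x)$ with $g\neq 1$.
For each such $(g,x)$ there is a prime divisor $E$ over $Y/H$ such that
the inequality is strict whenever $\ord_E\eta>0$.
\end{lemma}

\begin{proof}
Let $E$ be a prime divisor over $Y/H$, and $E'$ a prime divisor over $Y$ lying above it, with ramification index $r$.
Then $\ord_{E'}\eta+m=r(\ord_E\eta+m)$. If $r=1$, this gives $\ord_E\eta\geq 0$.
Otherwise let $g$ be the element of the inertia group acting by $\ee(1/r)$ on a local equation of $E'$,
and let $x$ be the image of a general point of $E'$.
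Then $\ord_{E'}z_i\equiv ra_i$ mod $r$, so $\ord_{E'}z_i\geq ra_i$.
Since $\bigwedge dz_i/z_i$ has at most a simple pole along $E'$, we get
$\ord_E\eta+m\geq v(f)+m\sum a_i$. This proves sufficiency.

Conversely, $v$ is integer-valued on invariant functions.
So it restricts to $c\cdot\ord_E$ for a divisor $E$ and an integer $c\geq 1$.
Computing on the weighted blow-up gives $v(f)+m\sum a_i=c(\ord_E\eta+m)$.
\end{proof}

We apply this to the chart $\D$, and to the smooth charts $\overline{\D/U(J)'_{\Z}}$ at the $1$-dimensional cusps $J$.

\begin{definition}
An \textit{elliptic pair} $(\gamma,x)$ consists of a point $x$,
lying in $\D$ or in the boundary divisor of some $\overline{\D/U(J)'_{\Z}}$,
and an element $\gamma\in\G'$ which fixes $x$ and acts nontrivially on that chart.
\end{definition}

If $x=[\omega]\in\D$ we put $\gamma_s=\gamma$ and $t=0$.
If $x$ is a boundary point, a power of $\gamma$ lies in the central subgroup $U(J)'_{\Z}=\Z w_J$.
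Hence $\gamma=\gamma_sE_{tw_J}$ with $\gamma_s\in\Or(L_{\Q})$ of finite order.
We adjust $\gamma$ modulo $U(J)'_{\Z}$ so that $0\leq t<1$.
The element $\gamma_s$ fixes every point $[\omega]$ of the half-plane in $\D$ lying over $x$.
The weights of $\gamma$ at $x$ are those of $\gamma_s$ at $[\omega]$,
except that one weight $0$ is replaced by $t$, the weight of the local equation $q$ of the boundary.

In both cases we let $\age(\gamma)$ be the sum of the weights of $\gamma_s$ at $[\omega]$,
and we define $\alpha$ by $\gamma_s\omega=\alpha\omega$.
For a $\G'$-invariant modular form $G$ we let $v(G)$ be its weighted order at $x$,
using the frame $s_I$ of \cite{Ma2} \S 8.1 at the boundary.
In general we put $v(G)=v(G^N)/N$.
If $G$ has weight $\kappa$ and character $\chi$, extended to $\G'$ by $\chi(-\id)=(-1)^\kappa$,
the transformation law gives
\begin{equation}\label{eqn: congruence}
\ee(v(G))=\alpha^\kappa\chi(\gamma).
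\end{equation}

\begin{proposition}\label{prop: slope}
Let $b\geq 3$. Suppose that a modular form $G\neq 0$ of weight $\kappa$ for $\G$
and an integer $m>\kappa/b$ satisfy the following:
\begin{itemize}
\item[(a)] $G$ has order $\geq m$ along every mirror;
\item[(b)] $\nu_w(G)\geq m$ for the generator $w\in U(I)'_{\Z}$ of every ray of $\Sigma$;
\item[(c)] $v(G)\geq m(1-\age(\gamma))$ for every elliptic pair.
\end{itemize}
Then $\FG$ is of general type.
\end{proposition}

\begin{proof}
After taking a power, $G$ is $\G'$-invariant and $\kappa$, $m$ are even.
For $G'\in M_{(bm-\kappa)j}(\G')$ the product $G^jG'$ defines a $jm$-canonical form.
By (a), (b) and \cite{Ma2} Corollary 8.8, it is holomorphic on the regular locus of $\FG^\Sigma$.
The singularities over the $0$-dimensional cusps are canonical for every $b$
(\cite{Ma1} Appendix, \cite{Ma2} Proposition 7.4 (1)).
At all other points we use Lemma \ref{lem: RT}.
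Its inequality follows from (c), because at a boundary point
the factor $q^{-jm}$ in the pluricanonical form cancels the extra weight $t$.
So these forms extend to a resolution of $\FG^\Sigma$, and they fill a space whose dimension grows like $j^b$.
\end{proof}

\subsection{Fourier--Jacobi coefficients}

Let $L$ be even, $J$ a $1$-dimensional cusp and $K=J^\perp/J$.
Let $G\neq 0$ be a modular form for $\Ost(L)$ whose character is trivial on every $U(I)_{\Z}$.
Let $\varphi(\tau,z)$ be its first nonzero Fourier--Jacobi coefficient at $J$, and $s$ the index of $\varphi$.
We write $E_\tau=\C/(\Z+\tau\Z)$.

\begin{lemma}\label{lem: FJ}
$(1)$ Let $\alpha_i\in J^\perp\cap L^\vee$ have nonzero, pairwise non-proportional images in $K^\vee$.
Suppose that $G$ has order $\geq c$ along $(\alpha_i+j)^\perp$ for all $i$ and all $j\in J$.
Then $s|\beta^2|\geq c\sum_i(\alpha_i,\beta)^2$ for every $\beta\in K$.
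In particular, if $K$ has a root and $G$ has order $\geq c$ along the mirrors of all roots of $L$, then $s\geq 2c$.

$(2)$ If $L=2U\oplus K$ with $J\subset 2U$ and the character is trivial,
then $\varphi/\Delta(\tau)^s$ is a weak Jacobi form.
\end{lemma}

\begin{proof}
(1) The theta function $\varphi(\tau,\cdot)$ has degree $s|\beta^2|$ on a general translate of the curve $\beta\otimes E_\tau$.
The hyperplanes $(\alpha_i+j)^\perp$ cut out $(\alpha_i,\beta)^2$ points on this curve.

(2) The reflection exchanging the two modular variables shows that $\varphi$ has order $\geq s$ at $\tau=i\infty$
(cf.~\cite{Ao}).
\end{proof}

We also need the theorem of Wirthm\"uller \cite{Wi}.
For $K=A_n$ or $D_4$, the Weyl-invariant weak Jacobi forms make up a polynomial ring over $\C[E_4,E_6]$,
whose generators specialize for each $\tau$ to free generators of the ring of invariant theta functions.
For $A_n$ the generators have index $1$ and weights $0,-2,\dots,-n-1$.
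For $D_4$ their (weight, index) are $(0,1)$, $(-2,1)$, $(-4,1)$, $(-4,1)$, $(-6,2)$.

\section{Small dimension}\label{sec: small}

In this section we verify condition (c) of Proposition \ref{prop: slope} for the cusp form $F$ itself.

\subsection{Elements of small age}

\begin{lemma}\label{lem: age}
Let $(\gamma,x)$ be an elliptic pair with $\age(\gamma)<1$.
Up to the sign of $\gamma$ it has one of the following types,
where the eigenvalues listed are those of $\gamma_s$ on $\langle\omega,\bar\omega\rangle^\perp$.
\[
\begin{array}{c|c|c|c|c}
\text{type} & b & \alpha & \text{eigenvalues} & \age\\ \hline
A & \text{any} & 1 & -1,1,\dots,1 & 1/2\\
B & \leq 5 & \ee(1/3) & \text{among } -1,\ \ee(\pm1/3) & b/6\\
C1 & 3 & i & -1,-1,-1 & 3/4\\
C2 & 3 & i & -1,\ \pm i & 3/4\\
C3 & 3 & i & -1,\ \ee(\pm 1/3) & 3/4\\
D & 3 & \ee(1/5) & -1,\ \ee(\pm 2/5) & 9/10
\end{array}
\]
In types $C1$, $C3$ and $D$ the point $x$ lies in $\D$.
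\end{lemma}

\begin{proof}
An eigenvalue $\lambda$ on $\langle\omega,\bar\omega\rangle^\perp$ gives the eigenvalue $\lambda/\alpha$ on the tangent space.
Choose the sign so that $\alpha=\ee(a)$ with $0\leq a<1/2$.
If $a=0$, the age is half the number of eigenvalues $\neq 1$, and we get type $A$.
If $a>0$, pairing complex conjugate eigenvalues gives
\[
\age(\gamma)=b(1/2-a)+n/2,
\]
where $n$ is the number of eigenvalues $\ee(y)$ with $|y|<a$.
Thus $n\leq 1$. All Galois conjugates of $\alpha$ are eigenvalues of $\gamma_s$, so $a=1/r$ with $r\geq 3$.
Then $b(1/2-a)\geq 1/2$, so $n=0$, and the table follows.
At a boundary point, $\gamma_s$ has a weight $0$. This gives the last assertion.
\end{proof}

\begin{lemma}\label{lem: automatic}
In Proposition \ref{prop: slope}, conditions {\rm (a)} and {\rm (b)} imply {\rm (c)} for types $A$, $C2$ and $D$.
In particular {\rm (c)} can be omitted when $b\geq 6$.
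\end{lemma}

\begin{proof}
In these types $\gamma_s$, $-\gamma_s^2$, $\gamma_s^5$ respectively is a reflection,
and its fixed divisor has an equation of weight $1/2$, $1/4$, $3/10$.
If $t=0$ this divisor is a mirror, and (a) suffices.
If $t>0$, note that $\gamma_s^r=\id$ implies $rt\in\Z$.
So $t=1/2$ in type $A$ and $t\geq 1/4$ in type $C2$, and (b) gives $v(G)\geq mt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: general}]
We apply Proposition \ref{prop: slope} with $G=F$ and $m=1$.
It remains to prove $v(F)\geq 1-b/6$ in type $B$, and $v(F)\geq 1/4$ in types $C1$, $C3$.
We use \eqref{eqn: congruence} together with $v(F)\geq 0$. Congruences are modulo $\Z$.

Let $\chi=1$ and let $k$ be even. In type $B$ we have $v(F)\equiv k/3$.
This is $2/3$ for $k=2$, and $1/3$ for $k=4$, where $b=5$.
In types $C1$, $C3$ we have $k=2$ and $v(F)\equiv 1/2$.

Let $\chi=\det$. In types $C1$, $C3$ we have $k=1$, so $v(F)\equiv\pm1/4$.
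In type $B$ we have $\det\gamma=(-1)^b$.
If $-\gamma\in\G$, then $v(F)\equiv k/3+k/2$, so $v(F)\geq 1-k/6$.
If $\gamma\in\G$, then $v(F)\equiv k/3+b/2$.
For $b=5$ this is an odd multiple of $1/6$.
For $b=4$ and $k\leq 2$ it is $1/3$ or $2/3$, and for $(b,k)=(3,1)$ it is $5/6$.
\end{proof}

\subsection{Stable orthogonal groups}

For stable groups no restriction on $k$ or $\chi$ is needed.
We use the following remark. If $g\in\Ost(L)$ is the identity on $P^\perp$ for a primitive nondegenerate sublattice $P$,
then $g$ acts trivially on $A_P$, because $L^\vee\to P^\vee$ is surjective.

\begin{proposition}\label{prop: stable elliptic}
In the situation of Theorem \ref{thm: stable}, suppose that the cusp form $F$ satisfies
$\nu_w(F)\geq 1$ for all boundary vectors $w$. Then $\FG$ is of general type.
\end{proposition}

\begin{proof}
Again we check (c) for $G=F$ and $m=1$ in types $B$, $C1$, $C3$.

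\textit{Type $C3$.}
The polynomials $X^2+X+1$ and $(X^2+1)(X+1)$ generate the unit ideal of $\Z[X]$.
So the kernel of $\gamma^2+\gamma+1$ is an orthogonal summand $A_2(c)$ of $L$.
Its discriminant group is killed by $\gamma-1$ or $\gamma+1$, hence has order $\leq 3$, and $c=1$.
Thus three mirrors pass through $x$. All weights are $\geq 1/12$, so $v(F)\geq 1/4$.

\textit{Type $C1$.}
Let $P\simeq\langle 2c\rangle^{\oplus 2}$ and $L_-$ be the kernels of $\gamma^2+1$ and $\gamma+1$.
If $-\gamma\in\G$, then $\gamma+1$ kills $A_P$. This is impossible, since $\gamma+1$ has determinant $2$ on $P$.
So $\gamma\in\G$. The remark applied to $\gamma^2$ gives $c=1$, and $(\gamma-1)P^\vee/P$ has order $2$.
For $y=y_P+y_-\in L^\vee$ we have $(\gamma-1)y_P-2y_-\in L$.
Hence $2y_-\in L_-$ for $y$ in a subgroup of index $2$, and $\det L_-\leq 16$.
By Hermite's bound the minimum of $L_-$ is at most $32^{1/3}<4$.
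So $L_-$ has a root, whose mirror gives $v(F)\geq 1/4$.

\textit{Type $B$.}
As above $L=L_+\oplus L_-$, where $L_-$ is the kernel of $\gamma+1$ and $\gamma+1$ is invertible on $L_+$.
Let $r$ be the rank of $L_-$, so that $r\equiv b$ mod $2$.
The subdomain $\D_{L_+}$ is cut out by the $r$ coordinates of weight $1/6$ belonging to $L_-$.

Suppose $-\gamma\in\G$. Then $L_+$ is unimodular, so $L_+=2U$.
Let $d$ be the multiplicity of $F$ along $\D_{2U}$.
The Taylor coefficients of degree $d$ are cusp forms of weight $k+d$ for $\SL_2(\Z)\times\SL_2(\Z)$.
Their character is trivial, as this group is generated by Eichler transvections.
Hence $d\geq 12-k\geq 8$, and $v(F)\geq d/6>1$.

Suppose $\gamma\in\G$. Then $L_-$ is $2$-elementary of rank $\leq 5$,
so it is $rA_1$, $D_4$ or $D_4\oplus A_1$.
The mirrors of its roots and the boundary give $v(F)\geq r/6+t$.
This suffices unless $(b,r)=(3,1)$ or $(4,0)$, where we need $t\geq 1/3$.
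Since $\id_{L_+}\oplus-\id_{L_-}$ and $\gamma^3$ lie in $\G$, we have $3t\in\Z$.
So only $t=0$ remains, and we show that $F$ cannot exist in this case.

Here $\gamma$ has order $3$ on $L_+$ and $\gamma-1$ kills $A_{L_+}$.
So $L_+$ is $3$-elementary, of length at most half its rank.
By the classification of such lattices (\cite{CS} Ch.~15),
$L=U\oplus U(N)\oplus K$ with $N\in\{1,3\}$ and $K\in\{A_1,A_2\}$.
Passing to a sublattice, we may assume $N=3$.
Let $G$ be the norm of $F$ to $\Or(L)$, of weight $ck$.
Let $e,f$ and $e',f'$ be the standard bases of $U$ and $U(3)$,
and let $\varphi$ be the first Fourier--Jacobi coefficient of $G$ at $\langle e,e'\rangle$.
Its index satisfies $s\geq 2c$ by Lemma \ref{lem: FJ}.
It is a Jacobi form for $\G_1(3)$,
and the reflections $e\leftrightarrow f$ and $e'\leftrightarrow f'$ show that it has order $\geq s$ at both cusps.
Its multiplicity $d$ along $z=0$ is at most $4s$,
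because it has degree $2s$ on each factor of $K\otimes E_\tau=E_\tau$ or $E_\tau^2$.
The valence formula for a leading Taylor coefficient gives $(ck+d)/3\geq 2s$.
Hence $ck\geq 2s\geq 4c$, which contradicts $k<b\leq 4$.
\end{proof}

\section{Irregular cusps of stable orthogonal groups}\label{sec: critical}

In this section and the next, $L$, $\G=\Ost(L)$ and $F$ are as in Theorem \ref{thm: stable}.
For a boundary vector $w$, the order $\nu_w(F)$ is a positive multiple of $1/2$.
We call $w$ \textit{critical} if $\nu_w(F)=1/2$.
Our aim here is to describe the critical vectors.

\subsection{The lattice at a critical vector}

\begin{proposition}\label{prop: critical}
Suppose that critical vectors exist. Then $L$ has an even $2$-elementary overlattice $L_1$ such that
one of the following holds, the same one for all critical $w$.
\begin{itemize}
\item {\rm Isotropic type:} $L_1=U\oplus U\oplus K$ and $w=2e'\otimes e$,
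where $e$ and $e'$ are primitive isotropic vectors in the two copies of $U$.
\item {\rm Positive type:} $L_1=U\oplus\Z p\oplus K$ and $w=p\otimes e$,
where $p^2=2$ and $e\in U$ is primitive isotropic.
\end{itemize}
The splitting depends on $w$, and $K$ has no root. Moreover $\G'\subset\Ost(L_1)$.
\end{proposition}

\begin{proof}
Let $w=\mu\otimes l$ be critical at $I=\Z l$, and put $M=I^\perp/I$. The cusp $I$ is irregular.
By \cite{Ma2} Lemmas 4.1 and 4.3, we have $U(I)_{\Z}=M\otimes l$ and $(l,L)=2\Z$,
the lattice $M$ is $2$-elementary, and $\mu\in M^\vee$. Also $-E_w\in\G$.

Take a Fourier exponent $\lambda\in M^\vee$ of $F$ with $(\lambda,\mu)=1/2$.
In the integral hyperbolic lattice $M^\vee(2)$ the vectors $\lambda$, $\mu$ have pairing $1$, and $\lambda$ has positive norm.
By the reverse Cauchy--Schwarz inequality, either $\mu$ is isotropic, or $\lambda=\mu$ has norm $1$.
In both cases $\lambda$ and $\mu$ span a unimodular summand of $M^\vee(2)$. Accordingly,
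\[
M=\langle 2\lambda,2\mu\rangle\oplus K\qquad\text{or}\qquad M=\Z p\oplus K\quad\text{with } p=2\mu.
\]
In the first case, the first Fourier--Jacobi coefficient of $F$ at the cusp defined by $\mu$ has index $1$.
So $K$ has no root by Lemma \ref{lem: FJ}.
In the second case, a root of $K$ lifts to a root of $L$ whose mirror is invariant under translation by $\C\mu$.
The sum of the Fourier terms of $F$ with $(\lambda,\mu)=1/2$ would vanish on this mirror.
But that sum is the single term $a(\mu)q^\mu$. So again $K$ has no root.

Put $e=l/2$ and $L'=L+\Z e$. Then $L'=\langle e,f\rangle\oplus M$ with $\langle e,f\rangle\simeq U$.
There is $u\in (L')^\vee$ with $(e,u)=1$ such that
\begin{equation}\label{eqn: u}
L=\{x\in L'\mid (x,u)\in 2\Z\},\qquad L^\vee=(L')^\vee+\Z u/2 .
\end{equation}
Since $-E_w\in\G$, the vector $E_w(u/2)+u/2$ lies in $L$.
Its $M$-component is that of $u+\mu$. Hence $u\equiv\mu$ mod $L'$.

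In the first case $(2u,u)$ is even and $(2\lambda,u)$ is odd. So $4L^\vee\subset L$, and
\[
L_1:=L+2L^\vee=L'+\Z\mu=U\oplus\langle 2\lambda,\mu\rangle\oplus K .
\]
This is the isotropic type, with $e'=\mu$.
In the second case $(2u,u)$ is odd. So $4L^\vee\not\subset L$, and $L_1:=L+4L^\vee=L'$.
This is the positive type.
The type and the lattice $L_1$ are thus determined by $L$.
Finally $\Ost(L)\subset\Ost(L_1)$, and $-\id\in\Ost(L_1)$ because $L_1$ is $2$-elementary.
\end{proof}

\subsection{$2$-elementary lattices without roots}

\begin{lemma}\label{lem: rootless}
Let $K$ be an even, negative-definite, $2$-elementary lattice without roots, of rank $r>0$ and length $a$.
Then either $K\simeq E_8(2)$, or $r+a\geq 24$.
In the latter case $r\geq 12$ and $r\neq 13$, and $K\simeq D_{12}^+(2)$ if $r=12$.
\end{lemma}

\begin{proof}
Suppose that $r+a<24$, or that $r+a=24$ and $\delta=1$.
Then $K$ embeds primitively in a Niemeier lattice.
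In the first case this is \cite{Ni} Corollary 1.12.3, and in the second we glue $K$ with $aA_1$.
So $K$ is the $(-1)$-eigenlattice of an involution $\iota$ of $II_{1,25}$.
Since $K$ has no root, $\iota$ fixes an interior point of a Weyl chamber.
It therefore fixes the Weyl vector $\rho$ of that chamber, and $\rho^\perp/\rho$ is the Leech lattice (\cite{CS} Ch.~27).
Thus $K$ has finite index in the $(-1)$-eigenlattice of an involution of the Leech lattice.
These eigenlattices are $E_8(2)$, $D_{12}^+(2)$, the Barnes--Wall lattice and the Leech lattice (\cite{HL}),
with (rank, length) equal to $(8,8)$, $(12,12)$, $(16,8)$, $(24,0)$.
Hence $r+a<24$ forces $K\simeq E_8(2)$, and $(r,a)=(13,11)$ is impossible.

If $a=r$, then $K(1/2)$ is unimodular with no vector of norm $-1$.
The only such lattice of rank $12$ is $D_{12}^+$, and there is none of rank $13$ (\cite{CS} Ch.~16).
As $a\leq r$ and $a\equiv r$ mod $2$, the lemma follows.
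\end{proof}

\section{The criterion for stable orthogonal groups}\label{sec: stable}

We now prove Theorem \ref{thm: stable}.
By Proposition \ref{prop: stable elliptic} we may assume that critical vectors exist.
By Lemma \ref{lem: rootless}, either $K\simeq E_8(2)$ and $b\in\{9,10\}$,
or $b\geq 13$ and $L_1$ has length $\geq 26-b$.
In particular condition (c) plays no further role.

\begin{lemma}\label{lem: interpolate}
Let $c,d\geq 0$ be integers, and let $\Psi\neq 0$ be a modular form for $\G$ of weight $\kappa<bc+2d$.
Suppose that $\Psi$ has order $\geq c$ along all mirrors and all boundary vectors,
and order $\geq c+d$ along the critical vectors. Then $\FG$ is of general type.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop: slope} to $G=F^{2d}\Psi$ and $m=c+2d$.
The weight of $G$ is at most $2d(b-1)+\kappa<bm$.
\end{proof}

\subsection{The range $13\leq b\leq 25$}\label{ssec: Phi12}

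Let $N$ be an even negative-definite lattice of rank $26-b$ with $2n>0$ roots.
Suppose that $L_1\oplus N\subset II_{2,26}$ with $N$ primitive, and let $L_2=N^\perp\supset L_1$.
Dividing $\Phi_{12}$ by the equations of the $n$ root hyperplanes and restricting to $\D$
gives a nonzero modular form $\Psi_N$ of weight $12+n$ and character $\det$ for $\Ost(L_2)$
(\cite{BKPS}, \cite{GHS3}).
This group contains $\G'$, so $\Psi_N$ vanishes along all mirrors.

By \cite{Ma2} Lemma 4.1, every boundary vector has the form $w=y\otimes l$,
with $l\in L_2$ primitive isotropic and $y\in (l^\perp\cap L_2)/\Z l$.
We view $y$ and $N$ inside the lattice $l^\perp/\Z l\simeq II_{1,25}$ formed in $II_{2,26}$.

\begin{lemma}\label{lem: height}
If $y$ is $j$ times a primitive isotropic vector, then $\nu_w(\Psi_N)\geq jh$,
where $h\geq 2$ is the Coxeter number of any component of the root system of $N$.
If $y^2>0$ and $y^\perp$ contains $r$ mutually orthogonal roots, then $\nu_w(\Psi_N)\geq\lceil\sqrt r\,\rceil$.
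If $N\supset E_8$, then $\nu_w(\Psi_N)\geq 30$ for all $w$.
\end{lemma}

\begin{proof}
The Fourier exponents of $\Phi_{12}$ are positive multiples of Weyl vectors $\rho$ of $II_{1,25}$ (\cite{Bo1}).
The form $\Psi_N$ is the restriction of a derivative of $\Phi_{12}$ to an affine subspace of the tube domain.
So it suffices to bound the integers $(\rho,y)$.
Since the Leech lattice has no root, $(\rho,\beta)\neq 0$ for every root $\beta$ of $II_{1,25}$.

Let $y$ be primitive isotropic. Then $y\neq\rho$, because $N$ has roots, so $(\rho,y)>0$.
For a root $\beta\in N$, all vectors in $\beta+\Z y$ are roots. So $(\rho,y)$ divides no $(\rho,\beta)$.
Thus $\rho/(\rho,y)$ projects into an open alcove, which forces $(\rho,y)\geq h$.

Let $y^2\geq 2$, and let $\rho'$ be the projection of $\rho$ to $y^\perp$. Then $(\rho,y)^2=y^2\,|\rho'^2|$.
Now $r$ orthogonal roots give $|\rho'^2|\geq r/2$.
A sublattice $E_8$ gives $|\rho'^2|\geq 620$, the least norm of a regular vector of $E_8$.
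\end{proof}

If $\Psi_N$ has order $\geq\nu$ along the critical vectors, Lemma \ref{lem: interpolate} applies with $c=1$ as soon as
\begin{equation}\label{eqn: need}
12+n<b+2(\nu-1).
\end{equation}
For $b\geq 14$ we choose $N$ as follows. The last two columns give $\nu$ for the two types.
\[
\begin{array}{c|c|c|c|c|c}
\delta(L_1) & b & N & 12+n & \text{isotropic} & \text{positive}\\ \hline
1 & 14,\dots,17 & E_8(2)\oplus(18-b)A_1 & 30-b & 4 & \lceil\sqrt{18-b}\,\rceil\\
1 & 18,\dots,25 & (26-b)A_1 & 38-b & 4 & \lceil\sqrt{26-b}\,\rceil\\
0 & 18 & E_8 & 132 & 60 & \\
0 & 22 & D_4 & 24 & 12 &
\end{array}
\]
This covers all cases. Indeed $\delta=0$ forces the isotropic type and $b\equiv 2$ mod $4$,
while for $b=14$ we have $K\simeq D_{12}^+(2)$ and $\delta=1$.

A $2$-elementary discriminant form is determined by its length, $\delta$ and signature mod $8$ (\cite{Ni} \S 3.6).
So in each row the discriminant form of $L_1$ is the sum of that of $N(-1)$
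and a form having a self-dual isotropic subgroup. This gives the required embedding.
Inequality \eqref{eqn: need} holds in every case except the positive type with $b=14$,
which is excluded by Lemma \ref{lem: rootless}.

Let $b=13$. Then the type is positive and $K\simeq D_{12}^+(2)$. Take $N=K\oplus A_1$.
Let $\Psi$ be the product of the forms $\Psi_N$ over all gluings of $L_1$ and $N$ to an even unimodular lattice,
and let $c$ be their number. Then $\Psi$ has weight $13c$.
Given a critical vector, write $L_1=U\oplus\Z p\oplus K$ and glue $\Z p\oplus A_1$ to $U$.
The involution exchanging the two components of the Niemeier lattice of type $D_{12}^2$
has two $2$-elementary eigenlattices of rank $12$ without roots.
Both are isometric to $K$ by Lemma \ref{lem: rootless}, so we can glue $K\oplus K$ to this Niemeier lattice.
For this gluing $p^\perp$ contains two orthogonal roots, and the corresponding factor has order $\geq 2$.
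Hence Lemma \ref{lem: interpolate} applies to $\Psi$ with $d=1$.

\subsection{The cases $b=9,10$}

Put $\hat L=2U\oplus E_8(2)$.
For $b=10$ we have $L_1=\hat L$.
For $b=9$ we have $L_1=v_0^\perp\subset\hat L$, where $p=e'+f'$ and $v_0=e'-f'$ lie in the second copy of $U$.
The space $\bar L=\hat L/2\hat L^\vee\simeq\mathbb{F}_2^4$ carries the quadratic form $x^2/2$.
Its six anisotropic vectors are the nonzero vectors of two orthogonal planes $\Pi_1$, $\Pi_2$,
and every root of $\hat L$ has anisotropic class.
For $b=9$ we number the planes so that $\bar v_0\in\Pi_2$.
For a nonzero isotropic $y\in\bar L$, the preimage $N_y\subset\hat L$ of $y^\perp$
is the Enriques lattice $U\oplus U(2)\oplus E_8(2)$.
When $b=9$ we let $\G'\subset\Ost(L_1)$ act on $\hat L$ fixing $v_0$.

\begin{lemma}
Up to the numbering of the planes when $b=10$, one of the following holds.
\begin{itemize}
\item[(i)] Every root of $L_1$ with class in $\Pi_1$ defines a mirror.
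\item[(ii)] There is a $\G'$-invariant $N_y$, containing $v_0$ if $b=9$,
such that every mirror is defined by a root of $L_1\cap N_y$.
\end{itemize}
\end{lemma}

\begin{proof}
A reflection in $\G'\subset\Ost(L_1)$ is the reflection in a root $v$ of $L_1$,
by the remark preceding Proposition \ref{prop: stable elliptic}.
It acts trivially on the $2$-torsion group $L_1/L$. So $v\in L$ if $(v,L_1)=\Z$.
Conversely, every root of $L$ defines a mirror.

Let $b=10$, and let $W$ be the image of $2L^\vee$ in $\bar L$. Then $L$ is the preimage of $W^\perp$.
As $L+2L^\vee=L_1$ and $[L_1:L]=4$, the subspace $W$ is a nondegenerate plane.
The mirrors are given by the roots with class in $W^\perp$.
If $W^\perp$ is anisotropic we have (i).
Otherwise $W$ contains a nonzero isotropic $y$, and $N_y\supset L$ satisfies (ii).

Let $b=9$. A root $v$ of $L_1$ has class $\bar v_0$, or else it has class in $\Pi_1$ and $(v,L_1)=\Z$.
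In \eqref{eqn: u} we may take $u\in p/2+U$, so $(\cdot,u)$ mod $2$ defines a linear form on $\Pi_1$.
If this form is zero we have (i).
Otherwise let $y_1$ generate its kernel. Then $y=y_1+\bar v_0$ satisfies (ii).
\end{proof}

We first exclude (i).
We have $\hat L^\vee(2)\simeq 2U\oplus D_4\oplus D_4$, and the discriminant group of this lattice is $\bar L$.
The planes $\Pi_1$, $\Pi_2$ are the discriminant groups of the two copies of $D_4$.
The roots $v$ of $\hat L$ correspond to the dual vectors $v/2$ of norm $-1$.
For $b=9$, Eichler's criterion allows us to assume that $v_0/2$ lies in the second $D_4^\vee$.
So $\D$ is the domain of $\Lambda=2U\oplus D_4\oplus K'$, with $K'=D_4$ or $A_3$,
and $F$ vanishes along $\alpha^\perp$ for all $\alpha\in 2U\oplus D_4^\vee\oplus K'$ of norm $-1$.

Let $G$ be the norm of $F$ to $\Ost(\Lambda)$, of weight $ck$,
and let $\varphi$ be its first Fourier--Jacobi coefficient, of index $s$.
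Apply Lemma \ref{lem: FJ} (1) to the twelve pairs of vectors of norm $-1$ in $D_4^\vee$ and to a root $\beta\in D_4$.
This gives $2s\geq 6c$.
On the other hand, $\varphi/\Delta^s$ has weight $\geq-4s-4s$, by Wirthm\"uller's theorem applied to $D_4$ and to $K'$.
Hence $ck\geq 4s\geq 12c$, contrary to $k<b$.

So (ii) holds. Borcherds \cite{Bo2} constructed a form $\Phi_4$ of weight $4$ for $\Or(N_y)$,
with a quadratic character, whose divisor is the reduced sum of the root hyperplanes.

If $b=10$, take $N=E_8\oplus E_8(2)$ and $G=\Phi_4^{29}\Psi_N$.
By Lemma \ref{lem: height}, $G$ satisfies (a) and (b) with $m=30$, and its weight is $248<300$.

If $b=9$, let $\Phi_5$ be the restriction of $\Phi_4/(\,\cdot\,,v_0)$ to $\D$.
It has weight $5$ and vanishes along all mirrors.
Its Fourier exponents are projections of exponents of $\Phi_4$ which are not orthogonal to $v_0$, so they have positive norm.
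Thus $\Phi_5^2$ is a $\G'$-invariant cusp form, and $\nu_w(\Phi_5^2)\geq 1$ for all boundary vectors.
Take $N=E_8\oplus E_8(2)\oplus A_1$ and $G=\Phi_5^{58}\Psi_N$.
Then $G$ satisfies (a) and (b) with $m=59$, and its weight is $423<531$.
In both cases Proposition \ref{prop: slope} applies.

\subsection{The range $b\geq 26$}

We show that for large $\kappa\in 4\Z$ there is a nonzero $\Psi\in M_\kappa(\Or(L_1))$
with $\nu_w(\Psi)>\kappa/2$ for all critical $w$.
Lemma \ref{lem: interpolate} with $c=0$ and $d=\kappa/2+1$ then finishes the proof.

For a lattice $\Lambda$ of rank $r$, with Siegel's local densities $\alpha_\ell(\Lambda)$, put
\[
\mass(\Lambda)=2(\det\Lambda)^{(r+1)/2}\prod_{j=1}^{r}\pi^{-j/2}\,\Gamma(j/2)\prod_\ell\alpha_\ell(\Lambda)^{-1}.
\]
The mass formula says that $\mass(K)$ is the sum of $|{\rm O}(K')|^{-1}$ over the genus of $K$ (\cite{Ki} \S 6.8).
The volume formula of \cite{GHS2} says that
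\[
\dim M_\kappa(\Or(L_1))\sim 4\,\mass(L_1)\,\kappa^b/b!\qquad(\kappa\text{ even}).
\]
Let $n$ be the rank of $K$. Thus $n=b-2\geq 24$ in the isotropic type and $n=b-1\geq 25$ in the positive type.

\begin{lemma}\label{lem: density}
If $M$ is an even $2$-elementary lattice of rank $r\geq 24$, then
\[
\prod_\ell\frac{\alpha_\ell(U\oplus M)}{\alpha_\ell(M)}\leq 4.51,\qquad
\prod_\ell\frac{\alpha_\ell(\langle 2\rangle\oplus M)}{\alpha_\ell(M)}\leq 8.01\det M .
\]
\end{lemma}

\begin{proof}
The density $\alpha_\ell$ counts isometries modulo $\ell^j$ for large $j$.
We sort them by the image of the first summand.

For $U$, the ratio is the number of isotropic vectors modulo $\ell$ outside the radical, divided by $\ell^{r+1}$.
At $\ell=2$ there is an extra factor $4$, coming from the two diagonal congruences.
So the ratio is at most $1+\ell^{-12}$ for odd $\ell$.
For $\ell=2$ it is at most $4(1-2^{-g})(1+2^{1-g})\leq 9/2$, where $2g$ is the rank of the bilinear form modulo $2$.

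For $\langle 2\rangle$, the ratio at odd $\ell$ is again at most $1+\ell^{-12}$.
Let $\ell=2$ and $M'=\langle 2\rangle\oplus M$.
The image $x$ of the generator lies in $2(M')^\vee$, which has index $2^r/\det M$ in $M'$.
On this sublattice $x^2/2$ is odd with probability $1/2$,
and scaling by units shows that its values $\equiv 1$ mod $8$ are equidistributed.
So the congruence $x^2\equiv 2$ has density at most $8$ there.
Each of the $r$ congruences expressing orthogonality to $x$ contributes a factor $2$.
The ratio is therefore at most $8\det M$.
\end{proof}

Critical vectors with isometric $K$ are equivalent under $\Or(L_1)$,
and the expansion of $\Psi$ at such a vector is ${\rm O}(K)$-invariant.
We count the linear conditions on $\Psi$ for each $K$. Put
\[
\theta_n=\pi^{2n+2}/(n+1)!.
\]
This sequence decreases for $n\geq 24$, with $\theta_{24}<0.465$ and $\theta_{25}<0.177$.

\textit{Isotropic type.}
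We must kill successively the Fourier--Jacobi coefficients of index $s\leq\kappa/4$.
The $s$-th one is a vector-valued modular form of weight $\kappa-n/2$ with values in $\C[K^\vee/sK]^{{\rm O}(K)}$.
This representation has dimension $d_s=s^n\det K/|{\rm O}(K)|+O(s^{n-1})$,
and the space of such forms has dimension at most $(\kappa/12+1)d_s$.
All the lattices $K$ lie in one genus. So the number of conditions is asymptotically at most
\[
\frac{\kappa}{12}\cdot\frac{(\kappa/4)^{n+1}}{n+1}\,\det K\cdot\mass(K).
\]
By Lemma \ref{lem: density} and the duplication formula,
\[
\frac{\mass(L_1)}{\mass(K)}\geq\frac{(\det K)^2}{4.51^2}\cdot\frac{4\,n!\,(n+2)!}{(2\pi)^{2n+4}} .
\]
Hence the ratio of the number of conditions to $\dim M_\kappa(\Or(L_1))$ is eventually below $4.2\,\theta_n/\det K$.
This is less than $1$ unless $n=24$ and $\det K=1$.
In that case $K$ is the Leech lattice, which accounts for less than half of the mass of its genus.
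The ratio is then below $2.1\,\theta_{24}<1$.

\textit{Positive type.}
We must kill the Fourier coefficients at $jp/2+\lambda$,
where $0\leq j\leq\kappa/2$, $\lambda\in K^\vee$ and $|\lambda^2|\leq j^2/2$.
The lattices $K$ lie in at most two genera, distinguished by $\delta$.
For each genus the number of conditions is asymptotically at most
\[
\frac{\pi^{n/2}}{\Gamma(n/2+1)}\cdot\frac{(\kappa/2)^{n+1}}{2^{n/2}(n+1)}\,\sqrt{\det K}\cdot\mass(K).
\]
By Lemma \ref{lem: density},
\[
\frac{\mass(L_1)}{\mass(K)}\geq\frac{2^{n/2+2}\sqrt{\det K}}{4.51\cdot 8.01}\prod_{j=n+1}^{n+3}\pi^{-j/2}\,\Gamma(j/2).
\]
By the duplication formula, the ratio is eventually below $2.3\,\theta_n$ for each genus.
The total is below $4.6\,\theta_{25}<1$.

So $\Psi$ exists in both types, and Theorem \ref{thm: stable} is proved. \qed

\section{Examples}\label{sec: example}

In this section we prove Theorem \ref{thm: example}.
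The first two examples rest on the following consequence of Lemma \ref{lem: RT}.
Suppose that $\FG$ is of general type, and let $(\gamma,x)$ be an elliptic pair with $x\in\D$.
Since the canonical class of a smooth projective model is big, some pluricanonical form vanishes along any given divisor.
So there is a holomorphic $m$-canonical form whose modular form $P\neq 0$, of weight $bm$, satisfies
\begin{equation}\label{eqn: strict}
v(P)>m(1-\age(\gamma)).
\end{equation}
If $\G'$ is normalized by an arithmetic group $\G_0$, all translates of $P$ satisfy the weak inequality.
Taking the norm, we may then assume that $P$ is $\G_0$-invariant.

\subsection{Dimension $3$}

We identify ${\rm Sp}_4(\Z)/\pm1$ with ${\rm SO}^+(2U\oplus A_1)$,
and use the coordinates $(\tau,z,\tau')$ on the Siegel upper half space.
Let $\G_0=\G_0^{(2)}(3)$. Let ${\rm sgn}$ be the sign character of ${\rm Sp}_4(\Z)$,
and let $\psi$ be the character $\left(\frac{\det D}{3}\right)$ of $\G_0$, where $D$ is the lower right block.
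Cl\'ery and Gritsenko \cite{CG} constructed a cusp form
\[
F=\nabla_2={\rm Lift}\bigl(\eta(3\tau)^3\vartheta(\tau,z)\bigr)
\]
of weight $2$ and character ${\rm sgn}\cdot\psi$ for $\G_0$,
whose divisor is the reduced $\G_0$-orbit of the diagonal $z=0$. We put
\[
\G=\{\,\psi(\gamma)\gamma\mid\gamma\in\G_0/\pm1,\ {\rm sgn}(\gamma)=1\,\}\subset\Or(2U\oplus A_1).
\]
Then $F$ has character $\det$ on $\G$. There is no irregular cusp, since $\psi$ is trivial on unipotent elements.

There are two classes of involutions in ${\rm Sp}_4(\Z)/\pm 1$ that fix a divisor.
They are represented by $\tau\leftrightarrow\tau'$, which has sign $-1$, and by $z\mapsto -z$.
An involution of the second class splits $\Z^4$ into two symplectic planes.
If it lies in $\G_0$, it also splits the Lagrangian subspace of $\mathbb{F}_3^4$ defining $\G_0$,
so it is conjugate to $z\mapsto-z$ within $\G_0$. Hence $F$ satisfies (1).

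Let $\tau_1$ be an elliptic point of $\G_0(3)\subset\SL_2(\Z)$.
Its stabilizer and the involution $z\mapsto-z$ give an element of $\G'$ that fixes the curve $\tau=\tau_1$, $z=0$,
with weights $1/3$ on $\tau-\tau_1$ and $1/6$ on $z$.
At a general point of this curve the age is $1/2$, and the first Fourier--Jacobi coefficient shows that $v(F)=1/6$.

Suppose that a $\G_0$-invariant $P$ satisfies \eqref{eqn: strict}.
Write $P=F^dP'$ with $P'$ nonzero on the diagonal. Since the diagonal is a mirror, $d\geq m$.
The function $P'(\tau,0,\tau')$ has weight $3m-2d$ for $\G_0(3)$,
so the valence formula gives $v(P')\leq(3m-2d)/3$.
Hence $v(P)\leq m-d/2\leq m/2$, a contradiction.

\subsection{Dimension $4$}

The lift of $\eta(\tau)^3\vartheta(\tau,z_1)\vartheta(\tau,z_2)\vartheta(\tau,z_3)$
is a cusp form of weight $3$ for $\Or(2U\oplus 3A_1)$ with a quadratic character $\chi_2$ (\cite{Gr}, \cite{GN}).
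Let $u$ be the sum of the standard basis vectors of $3A_1$, and put $L=u^\perp=2U\oplus A_2(2)$.
The restriction $F$ of the lift to $\D_L$ is a nonzero cusp form.
Let $\G_0$ be the stabilizer of $u$ in $\Or(2U\oplus 3A_1)$, and let $\G\subset\G_0$ be defined by $\chi_2=\det=1$.

The character of $F$ on $\G$ is $1=\det$. There is no mirror, because $L$ has even rank.
The group $\G$ acts trivially on the $3$-part $\Z/3$ of $A_L$, while an element $-E_w$ would act by $-1$.
So there is no irregular cusp.

Combine an element of order $3$ of $\SL_2(\Z)$ fixing $\tau_0=\ee(1/3)$ with a rotation of order $3$ of $A_2$.
The result lies in $\G$, because it has order $3$.
Its fixed locus is the ball
\[
\mathbb{B}=\{\tau=\tau_0,\ z\in\text{an eigenline of the rotation}\}.
\]
A suitable generator $\gamma$ has weights $(0,0,1/3,1/3)$.
So \eqref{eqn: strict} would give a $\G_0$-invariant form of weight $4m$ with multiplicity $>m$ along $\mathbb{B}$.
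We show that a $\G_0$-invariant form $P\neq 0$ of weight $\kappa$ has multiplicity at most $\kappa/4$.

Let $\varphi$ be the first Fourier--Jacobi coefficient of $P$, of index $s$ for $A_2(2)$ and so of index $2s$ for $A_2$.
Let $\phi_0,\phi_{-2},\phi_{-3}$ be Wirthm\"uller's generators for $A_2$.
By Lemma \ref{lem: FJ} (2), $\varphi/\Delta^s$ is a linear combination of monomials
$E_4^{a}E_6^{c}\phi_0^{h}\phi_{-2}^{i}\phi_{-3}^{j}$ with $h+i+j=2s$. Comparing weights gives
\[
\kappa=4a+6c+6h+4i+3j\geq 4(a+i).
\]
The forms $E_4$ and $\phi_{-2}$ vanish on $\mathbb{B}$, since their weights are prime to $3$.
The quotient map $[\phi_0:\phi_{-2}:\phi_{-3}]\colon A_2\otimes E_{\tau_0}\to\proj^2$
is \'etale at a general point of the eigenline.
So $E_4$, $\phi_{-2}/\phi_{-3}$ and $\phi_0/\phi_{-3}$ are local coordinates in $(\tau,z)$ there.
For fixed $(a,i)$, distinct monomials have distinct $h$.
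Hence the multiplicity of $\varphi$ is the least $a+i$ that occurs, which is at most $\kappa/4$.
The multiplicity of $P$ does not exceed that of $\varphi$.

\subsection{Dimension $6$}

Let $V_d$ be the space of binary forms of degree $d$.
For $(B_1,B_2)\in V_4^2$ put $B_3=-B_1-B_2$, and consider the elliptic surface
\[
y^2=x(x-B_1)(x+B_2).
\]
It is a $K3$ surface with rational double points exactly on the open set $S\subset V_4^2$
where no $B_i$ is zero and the $B_i$ have no common double root.
The points of $S$ are stable for $\SL_2$, and the complement of $S$ has codimension $\geq 2$.
The group $\mathfrak{S}_3$ acts linearly on $V_4^2$ by permuting the three roots of the cubic.

The group ${\rm PGL}_2\times\mathfrak{S}_3$ acts freely on $\proj S$ outside codimension $2$.
Indeed, a nontrivial element of finite order has eigenspaces of dimension $\leq 6$ in the $10$-dimensional space $V_4^2$,
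and its conjugacy class has dimension $\leq 2$.

\begin{lemma}\label{lem: period}
There are a lattice $L$ of signature $(2,6)$ and a finite-index subgroup $\G_0<\Or(L)$ containing $-\id$
such that $S/(\GL_2\times\mathfrak{S}_3)\simeq\G_0\backslash\D_L$, with the following properties.
\begin{itemize}
\item The $\SL_2\times\mathfrak{S}_3$-invariant polynomials of degree $d$ are the modular forms of weight $2d$.
Those vanishing outside $S$ are cusp forms.
\item The branch divisor of $\D_L\to\G_0\backslash\D_L$ is the image of
the four divisors $\disc B_i=0$ and $\Res(B_1,B_2)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The period map identifies the moduli space of Weierstrass $K3$ surfaces with $\Or(\Lambda)\backslash\D_\Lambda$,
where $\Lambda=2U\oplus 2E_8$ (see \cite{OO} \S 7).
Over the open set where $B_1B_2B_3$ is square-free, our surfaces have twelve fibers of type ${\rm I}_2$.
Let $L$ be the orthogonal complement of the corresponding $12A_1\subset\Lambda$,
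and let $\G_0$ be the group induced on $L$ by its stabilizer in $\Or(\Lambda)$.
The map from $S/(\GL_2\times\mathfrak{S}_3)$ to the Weierstrass moduli space is finite and generically injective.
Its image has dimension $6$ and lies in the image of $\D_L$.
So $S/(\GL_2\times\mathfrak{S}_3)$ and $\G_0\backslash\D_L$ are normalizations of the same variety.

The periods of the standard $2$-form lift this isomorphism to the affine cones,
and scaling the $B_i$ by $\lambda^2$ scales the periods by $\lambda^{-1}$.
By Hartogs' theorem the ring of invariants is the ring of modular forms.
So the GIT quotient is the Baily--Borel compactification, whose boundary comes from the points outside $S$.

At a general point of one of the four divisors, the roots of $\Lambda$ orthogonal to the period
span $A_3\oplus 10A_1$ or $D_4\oplus 9A_1$.
The Weyl group contains an element which preserves $12A_1$ and negates its orthogonal line.
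This element acts on $L$ as a reflection, so the point lies on the branch divisor.

Conversely, let $B_1B_2B_3$ be square-free, and let an isometry of $\Lambda$ fix the period and act on $L$ as a reflection.
After composing it with an element of the Weyl group of $12A_1$,
it is induced by an automorphism of the elliptic surface, by the Torelli theorem.
Outside codimension $2$, the only nontrivial automorphism preserving the fibration and the zero section is $y\mapsto-y$,
and this acts on $L$ by $-1$. So there is no other branch divisor.
\end{proof}

We define a normal finite cover $X$ of $S/\GL_2$ by making three choices at a general point:
\begin{itemize}
\item a factorization $B_1=c\,l$ with $c\in V_3$ and $l\in V_1$, up to scalars;
\item a form $Q\in V_2$ with $Q^2\equiv B_2$ mod $c$, up to sign;
\item a square root of $\disc B_2/\disc B_3$.
\end{itemize}
The second choice amounts to square roots of $B_2$ at the three roots of $c$, up to a common sign.
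The first two choices are parametrized by $(c,Q,l_2,l_3)\in V_3\times V_2\times V_1\times V_1$ through
\[
B_2=Q^2+c\,l_2,\qquad B_3=-Q^2-c\,l_3,\qquad l=l_3-l_2 .
\]
The third choice is branched along $\disc B_2=0$, where the first two are not. So $X$ is irreducible.

\begin{lemma}
The variety $X$ is not of general type.
\end{lemma}

\begin{proof}
Fix general $c$, $Q$, $l_3$, and let $l_2$ vary in $V_1\simeq\C^2$.
The double plane $u^2=\disc(Q^2+c\,l_2)$ is branched along a curve of degree $\leq 6$,
so its Kodaira dimension is $\leq 0$.
Its map to $X$ is generically finite, because the stabilizer of $(\C c,Q)$ in $\GL_2$ is finite.
The images of these surfaces cover a dense open subset of $X$.
\end{proof}

The cover $X\to S/\GL_2$ is unramified in codimension $1$ away from the four divisors.
Its local monodromy around them has order $2$, and acts as follows.
\begin{itemize}
\item Around $\disc B_2=0$ and $\disc B_3=0$ it changes the third choice, so it moves every sheet.
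\item Around $\disc B_1=0$ it moves every sheet on which $l$ is one of the two colliding factors.
\item Around $\Res(B_1,B_2)=0$ it moves every sheet on which the common root is a root of $c$,
because exactly one of the three square roots changes sign.
\end{itemize}
By Lemma \ref{lem: period}, the normalized pullback of $X\to\G_0\backslash\D_L$ to $\D_L$ is unramified in codimension $1$.
By purity and the simple connectedness of $\D_L$, it is a trivial cover.
Hence $X=\G'\backslash\D_L$ for a finite-index subgroup $\G'\subset\G_0$ containing $-\id$.
The mirrors of $\G'$ correspond to the sheets which are not moved. So they lie in the zero locus of
\[
f=\disc(c)\cdot\Res(l,B_2).
\]

Now $f$ is unchanged by $(c,l)\mapsto(\lambda c,\lambda^{-1}l)$ and by $\SL_2$, and it has degree $5$ in $(B_1,B_2)$.
It is regular on the variety of triples $(B_1,B_2,[l])$ with $l\mid B_1$, which is proper over $V_4^2$.
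So $f$ is integral over the ring of invariants, and it is a holomorphic modular form of weight $10$ for $\G'$.

We check that $f$ vanishes outside $S$.
If $B_1=0$, then $c=0$. If $B_2=0$ or $B_3=0$, then $l$ divides $B_2$.
If the $B_i$ have a common double root, then either it is the root of $l$, or it is a double root of $c$.
So the elementary symmetric functions of the conjugates of $f$ are cusp forms, and $f$ is a cusp form.

The form $f$ is already defined on the intermediate cover given by the choice of $l$ alone.
Each component of its divisor there is unramified over a branch divisor of $\D_L\to\G_0\backslash\D_L$.
So all zeros of $f$ on $\D_L$ have even order, and $f=F^2$.
Here $F$ is a cusp form of weight $5$ which vanishes along all mirrors of $\G'$.
It has a quadratic character $\chi_F$, with $\chi_F(-\id)=-1$.

Let $\G\subset\G'$ be the kernel of $\chi_F\cdot\det$.
Since $L$ has rank $8$, we have $-\id\notin\G$ and $\langle\G,-\id\rangle=\G'$.
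Thus $F$ is a cusp form of weight $5$ and character $\det$ for $\G$ which satisfies (1),
while $\FG=X$ is not of general type.
By Theorem \ref{thm: general}, condition (2) fails for $F$.
This completes the proof of Theorem \ref{thm: example}. \qed

\begin{thebibliography}{99}

\bibitem{Ao} H.~Aoki, \textit{Estimating Siegel modular forms of genus 2 using Jacobi forms.} J. Math. Kyoto Univ. \textbf{40} (2000).

\bibitem{Bo1} R.~Borcherds, \textit{Automorphic forms on ${\rm O}_{s+2,2}(\mathbb{R})$ and infinite products.} Invent. Math. \textbf{120} (1995).

\bibitem{Bo2} R.~Borcherds, \textit{The moduli space of Enriques surfaces and the fake monster Lie superalgebra.} Topology \textbf{35} (1996).

\bibitem{BKPS} R.~Borcherds, L.~Katzarkov, T.~Pantev, N.~Shepherd-Barron, \textit{Families of $K3$ surfaces.} J. Algebraic Geom. \textbf{7} (1998).

\bibitem{CG} F.~Cl\'ery, V.~Gritsenko, \textit{Siegel modular forms of genus 2 with the simplest divisor.} Proc. Lond. Math. Soc. \textbf{102} (2011).

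\bibitem{CS} J.~Conway, N.~Sloane, \textit{Sphere packings, lattices and groups.} 3rd ed., Springer, 1999.

\bibitem{Er} C.~Erdenberger, \textit{The Kodaira dimension of certain moduli spaces of abelian surfaces.} arXiv:math/0305225.

\bibitem{Gr} V.~Gritsenko, \textit{Reflective modular forms in algebraic geometry.} arXiv:1005.3753.

\bibitem{GHS1} V.~Gritsenko, K.~Hulek, G.~K.~Sankaran, \textit{The Kodaira dimension of the moduli of $K3$ surfaces.} Invent. Math. \textbf{169} (2007).

\bibitem{GHS2} V.~Gritsenko, K.~Hulek, G.~K.~Sankaran, \textit{The Hirzebruch--Mumford volume for the orthogonal group and applications.} Doc. Math. \textbf{12} (2007).

\bibitem{GHS3} V.~Gritsenko, K.~Hulek, G.~K.~Sankaran, \textit{Moduli of $K3$ surfaces and irreducible symplectic manifolds.} Handbook of Moduli, Vol.~I, Int. Press, 2013.

\bibitem{GN} V.~Gritsenko, V.~Nikulin, \textit{Lorentzian Kac--Moody algebras with Weyl groups of 2-reflections.} Proc. Lond. Math. Soc. \textbf{116} (2018).

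\bibitem{HL} K.~Harada, M.-L.~Lang, \textit{On some sublattices of the Leech lattice.} Hokkaido Math. J. \textbf{19} (1990).

\bibitem{HM} S.~Horinaga, Y.~Maeda, \textit{On the singularities and the Kodaira dimension of unitary Shimura varieties.} arXiv:2609.18146.

\bibitem{Ki} Y.~Kitaoka, \textit{Arithmetic of quadratic forms.} Cambridge Univ. Press, 1993.

\bibitem{Ma1} S.~Ma, \textit{On the Kodaira dimension of orthogonal modular varieties.} Invent. Math. \textbf{212} (2018).

\bibitem{Ma2} S.~Ma, \textit{Irregular cusps of orthogonal modular varieties.} arXiv:2101.02950.

\bibitem{MS} M.~K.-H.~M\"uller, N.~R.~Scheithauer, \textit{Eisenstein series for orthogonal groups and Kneser neighbours.} arXiv:2610.26697.

\bibitem{Ni} V.~Nikulin, \textit{Integral symmetric bilinear forms and some of their applications.} Math. USSR Izv. \textbf{14} (1980).

\bibitem{OO} Y.~Odaka, Y.~Oshima, \textit{Collapsing $K3$ surfaces, tropical geometry and moduli compactifications of Satake, Morgan--Shalen type.} MSJ Memoirs \textbf{40}, 2021.

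\bibitem{Re} M.~Reid, \textit{Young person's guide to canonical singularities.} Proc. Sympos. Pure Math. \textbf{46} (1987).

\bibitem{Ta} Y.-S.~Tai, \textit{On the Kodaira dimension of the moduli space of abelian varieties.} Invent. Math. \textbf{68} (1982).

\bibitem{Wi} K.~Wirthm\"uller, \textit{Root systems and Jacobi forms.} Compositio Math. \textbf{82} (1992).

\end{thebibliography}

\end{document}
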